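\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{bbm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\MM}{\mathbb M}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\balpha}{\boldsymbol{\alpha}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\title{\bf A short proof of the local convergence of high genus bipartite maps with prescribed face degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\paragraph{Abstract.}
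Budzinski and Louf proved that uniform bipartite maps with prescribed face degrees and with genus proportional to their size converge locally to infinite Boltzmann planar maps. We give a much shorter proof. The Boltzmann weights are read directly on the finite map, as the densities of certain removable faces, and are then identified through a closed formula for the mean inverse degree of the root. The proof needs no moment assumption on the face degrees, and it makes the limiting weights explicit.

\section{Introduction}

\paragraph{Planar maps.}
A local limit describes a large random map as seen from a typical edge. The subject began with the uniform infinite planar triangulation of Angel and Schramm~\cite{AS03}. For bipartite planar maps with general face degrees, the limits and their peeling explorations are studied in~\cite{Budd16} and in the book~\cite{Cur23}.

\paragraph{Maps of higher genus.}
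When the genus is proportional to the size, the limits become hyperbolic. This was shown for one-face maps in~\cite{ACCR13}, and for triangulations by Budzinski and Louf~\cite{BL21}, the limits being the triangulations of Curien~\cite{Cur16}. Budzinski and Louf then treated bipartite maps with prescribed face degrees in a paper of 68 pages~\cite{BL22}.

Two later works each revisit one step of these proofs. Budzinski~\cite{Bud24} replaced the ``two holes argument'' of~\cite{BL22} by a second moment computation, which removed an assumption on the tail of the face degrees. He relies on~\cite{BL22} for all the other steps. For triangulations, Lions~\cite{Lio26} obtained the planarity of the limit from coarse enumeration estimates. Our purpose is to give a short proof of the whole theorem of~\cite{BL22}.

\paragraph{Infinite Boltzmann planar maps.}
Let $\q=(q_j)_{j\geq 1}$ be nonnegative weights. A \emph{$\q$-IBPM} is a random infinite, one-ended, bipartite planar map $\MM_\q$ with finite degrees such that, for some constants $C_p(\q)$,
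\begin{equation}\label{eq_ibpm}
\P(m\subset \MM_\q)=C_p(\q)\prod_{j\geq 1}q_j^{v_j}
\end{equation}
whenever $m$ is a finite planar map with one hole of length $2p$ and $v_j$ internal faces of degree $2j$. These maps were constructed in~\cite{Budd16} and~\cite[Appendix C]{Bud18}. We write $\cQ_h$ for the set of $\q$ such that a $\q$-IBPM exists. Its law is then unique.

\paragraph{Local limits of high genus bipartite maps.}
A \emph{face degree sequence} is a finitely supported sequence $\ff=(f_j)_{j\geq1}$ of nonnegative integers. A map of genus $g$ with $f_j$ faces of degree $2j$ for each $j$ has
\[ |\ff|=\sum_j jf_j \ \text{ edges} \qquad\text{and}\qquad v(\ff,g)=2-2g+\sum_j (j-1)f_j\ \text{ vertices.}\]
When $v(\ff,g)\geq 2$, let $M_{\ff,g}$ be uniform among the rooted bipartite maps of this kind.

\begin{thm}[\cite{BL22,Bud24}]\label{thm_main}
Let $\balpha=(\alpha_j)_{j\geq1}$ be nonnegative with $\sum_j j\alpha_j=1$, and let $0\leq\theta<\frac12\sum_j(j-1)\alpha_j$. There is $\q\in\cQ_h$, depending only on $(\theta,\balpha)$, with the following property. If $v(\ff^n,g_n)\geq2$, $|\ff^n|\to\infty$, $g_n/|\ff^n|\to\theta$ and $f^n_j/|\ff^n|\to\alpha_j$ for every $j$, then
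\[ M_{\ff^n,g_n}\xrightarrow[n\to\infty]{(d)}\MM_\q \]
for the local topology. The function $(\theta,\balpha)\mapsto\q$ is injective.
\end{thm}

Theorem 1 of~\cite{BL22} is this statement under the extra hypothesis $\sum_j j^2\alpha_j<\infty$, which was removed in~\cite{Bud24} and plays no role here.

\paragraph{A formula for the weights.}
In~\cite{BL22,Bud24}, the dependence of $\q$ on $\theta$ is not explicit. Our proof computes it. For $\omega\geq1$ and $j\geq 1$, set
\[ R_j(\omega)=\binom{2j-1}{j}^{-1}\sum_{i=0}^{j-1}\binom{2i}{i}(4\omega)^{j-1-i},\]
and define $Z(\omega)$ and $\q^{(\omega)}$ by
\begin{equation}\label{eq_qomega}
\frac1{Z(\omega)}=\sum_{j\geq1}j\alpha_j\Big(1-\frac1{R_j(\omega)}\Big),\qquad
q_j^{(\omega)}=\frac{j\alpha_j}{\binom{2j-1}{j}R_j(\omega)Z(\omega)^{j-1}}.
\end{equation}
Throughout, $\omega\geq 1$ and $s\geq0$ are related by $\omega=\cosh^2(s/2)$, and $s/\sinh s$ equals $1$ at $s=0$.

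\begin{thm}\label{thm_explicit}
In Theorem~\ref{thm_main} we have $\q=\q^{(\omega)}$, where $\omega$ is the unique solution of
\begin{equation}\label{eq_theta}
\frac{s}{Z(\omega)\sinh s}=1-2\theta-\sum_{j\geq1}\alpha_j .
\end{equation}
\end{thm}

For quadrangulations, this reads $\frac12-2\theta=\frac{s}{\sinh s}\cdot\frac{1+2\cosh s}{4+2\cosh s}$ and $q_2=\frac{1+2\cosh s}{(4+2\cosh s)^2}$. Formulas of this type are known for one-face maps~\cite{ACCR13} and for triangulations~\cite{BL21}. We are not aware of an earlier appearance of~\eqref{eq_theta}.

\paragraph{Sketch of the proof: common points and differences with earlier proofs.}
A \emph{$j$-pocket} is a face of degree $2j$ made of a digon with a path hanging inside. Let $Q^n_j$ be the density of $j$-pockets in $M_{\ff^n,g_n}$, and let $\QQ$ be a subsequential limit in law of $(Q^n_j)_{j \geq 1}$. The proof has two steps.
\begin{itemize}
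\item[$\bullet$] \emph{Conditionally on $\QQ$, the local limit is $\MM_\QQ$.} A pocket can be inserted in any edge, so the moments of $\QQ$ are limits of ratios of numbers of maps. This gives the product form~\eqref{eq_ibpm}, and Tutte's equation identifies the constants. Tightness, planarity and one-endedness come out as consequences, and the classification of weakly Markovian maps in~\cite{BL22} is not needed.
\item[$\bullet$] \emph{The sequence $\QQ$ is deterministic.} Pocket densities do not depend on the root, so there is no need to compare two roots as in~\cite{BL22,Bud24}. Conditionally on $\QQ$, the law of the root face degree and the mean inverse degree of the root vertex are still those prescribed by $(\theta,\balpha)$. We compute the latter in $\MM_\q$ with the cycle lemma and the Poisson integral formula. Its monotonicity, which in~\cite{BL22} takes a long indirect argument and three appendices, becomes a calculus exercise.
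\end{itemize}

Several ideas are borrowed. From~\cite{BL21,BL22} we keep the use of a quadratic recursion to discard non-planar and two-ended configurations, the idea of a surgery near a cluster of vertices of small degree, and the matching of mean inverse degrees. Pockets and the family $\q^{(\omega)}$ also appear in~\cite{BL22}. The closest precedent for our first step is~\cite{Bud24}, which counts maps with two marked pockets. Relating ratios to pattern densities goes back to Kesten~\cite{Kes63}; see~\cite{DHW24} for moments of pattern counts in planar maps. Peeling around the root vertex goes back to~\cite{AS03}.

We import three results on maps, all of which are also imported by~\cite{BL22}: the enumeration of pointed planar maps, the recursion of Louf~\cite{Lou21}, and the construction of $\MM_\q$. No result proved in~\cite{BL22} or~\cite{Bud24} is assumed.

\paragraph{Structure of the paper.}
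Section~\ref{sec_prelim} contains the definitions and the imported results. The first step is carried out in Section~\ref{sec_pockets}. The mean inverse degree is computed in Section~\ref{sec_degree}, and both theorems are deduced in Section~\ref{sec_end}. The appendix reproves a known lemma on the peeling equations.

\section{Preliminaries}\label{sec_prelim}

\subsection{Definitions: maps, patterns and local topology}

\paragraph{Maps.}
A map is a connected gluing of oriented polygons. All our maps are bipartite, have finite degrees, and are rooted at an oriented edge, whose origin is denoted by $\rho$. We identify an oriented edge with the corresponding \emph{side} of the polygon on its right. Let $\beta_g(\ff)$ be the number of maps with genus $g$ and face degrees $\ff$, with $\beta_g(\mathbf 0)=0$. The law of $M_{\ff,g}$ is invariant under rerooting at a uniform side.

A \emph{map of the $2p$-gon} is a map whose root face, called \emph{external}, has degree $2p$. Its boundary need not be simple. The only map of the $0$-gon is a single vertex. Let $\beta^{(p)}_g(\hh)$ count the maps of the $2p$-gon with genus $g$ and internal face degrees $\hh$. All counts are zero if the genus or some $h_j$ is negative. We write $\mathbf 1_j$ for the sequence describing one face of degree $2j$, and $\q^\vv=\prod_j q_j^{v_j}$.

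\paragraph{Patterns.}
A \emph{pattern} of half-perimeter $p\geq1$ is a finite map $m$ drawn on a closed disc, whose boundary is a simple cycle of length $2p$. It is rooted at a side of one of its faces, and one of its boundary edges is chosen once and for all. We write $\vv(m)$ for its face degree sequence. A single edge is also regarded as a pattern, the \emph{trivial} one, with $p=1$ and $\vv=\mathbf 0$. Let
\[\VV_p=\Big\{\vv:\ p\leq 1+\sum_j(j-1)v_j\Big\}.\]
For every $\vv\in\VV_p$ there is a pattern with half-perimeter $p$ and face degrees $\vv$. Indeed, gluing the polygons in a tree-like way gives half-perimeter $1+\sum_j(j-1)v_j$, and gluing two consecutive boundary edges lowers it by one.

We write $m\subset M$ if $M$ is obtained by gluing $m$ into the external face of a map of the $2p$-gon, with the chosen edge along the root of that map, and keeping the root of $m$. That map is determined by $m$ and $M$, and we call it the \emph{complement} of $m$. For the trivial pattern, it is $M$ with its root edge opened into a digon. In particular,
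\begin{equation}\label{eq_fill}
\beta_g^{(p)}(\hh)\leq\beta_g(\hh+\vv)\qquad\text{for all }\vv\in\VV_p\setminus\{\mathbf 0\}.
\end{equation}

\paragraph{Local convergence.}
Consider the vertices of $M$ at distance less than $r$ from $\rho$. The ball $B_r(M)$ consists of the faces around these vertices, glued along the edges incident to them. Local convergence in distribution means convergence in law of $B_r$ for each $r$. We use the following standard criterion.

\begin{lem}\label{lem_criterion}
Let $M$ be a random infinite one-ended planar map. Let $M_n$ be random maps which are infinite, or whose numbers of edges tend to infinity. If $\P(m\subset M_n)\to\P(m\subset M)$ for every pattern $m$, then $M_n$ converges locally to $M$ in distribution.
\end{lem}

\begin{proof}
Delete from $M$ the vertices at distance less than $r$ from $\rho$. The unique infinite component is the complement of a pattern, called the hull. If $m$ is a possible hull and $m\subset M'$, then $m$ determines $B_r(M')$, and the complement of $m$ is a component of $M'$ after the same deletion. Hence a large enough map cannot contain two given distinct hulls. Summing over finite sets of hulls gives $\liminf\P(B_r(M_n)=B)\geq\P(B_r(M)=B)$ for all $B$, which is enough.
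\end{proof}

\subsection{Combinatorial enumeration}

\paragraph{Planar maps.}
Let $\cQ=[0,1]^{\{1,2,\dots\}}$ with the product topology, and let $\cQ^*$ be the set of $\q\in\cQ$ with $q_j>0$ for some $j\geq2$. For $\q\in\cQ^*$, let $W_p=W_p(\q)=\sum_\ww\beta_0^{(p)}(\ww)\q^\ww$, and let $W_p^\bullet$ be the same sum for maps with a marked vertex. The following is classical~\cite{BDG04,MM07}, see~\cite[Chapter 3]{Cur23}. The $W_p$ are all finite if and only if
\begin{equation}\label{eq_Z}
Z=1+\sum_{j\geq1}\binom{2j-1}{j}q_jZ^j
\end{equation}
has a positive solution. In this case $\q$ is called \emph{admissible} and, $Z$ denoting the smallest solution,
\[ W_p^\bullet=\binom{2p}{p}Z^p .\]
Erasing the root edge gives Tutte's equation
\begin{equation}\label{eq_tutte}
W_p=\sum_{j\geq1}q_jW_{p+j-1}+\sum_{a+b=p-1}W_aW_b\qquad(p\geq1).
\end{equation}
It also shows that $X=W^\bullet$ solves the linear \emph{peeling equations}
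\begin{equation}\label{eq_peel}
X_p=\sum_{j\geq1}q_jX_{p+j-1}+2\sum_{a+b=p-1}W_aX_b\qquad(p\geq1).
\end{equation}

For admissible $\q$, set $c=4Z$ and
\[U(x)=\sum_{j\geq1}q_jx^{j-1},\qquad W(x)=\sum_{p\geq0}W_px^{-p},\qquad \chi(x)=\sum_{j\geq1}q_j\sum_{i=0}^{j-1}W_i^\bullet x^{j-1-i}.\]
Multiply $1-U(x)-2W(x)/x$ by $\sum_pW_p^\bullet x^{-p}=(1-c/x)^{-1/2}$. The negative powers cancel by~\eqref{eq_peel}, and what remains is $1-\chi(x)$. This gives the well-known factorization
\begin{equation}\label{eq_WH}
1-U(x)-\frac{2W(x)}x=(1-\chi(x))\sqrt{1-c/x}\qquad\text{if } |x|>c \text{ and } U(|x|)<\infty.
\end{equation}

\paragraph{A recursion in arbitrary genus.}
By~\cite[Theorem 1]{Lou21}, for all $\ff$ and $g$,
\begin{equation}\label{eq_louf}
\begin{split}
\binom{|\ff|+1}{2}\beta_g(\ff)={}&\sum_{\substack{\hh+\hh'=\ff\\ g_1+g_2+k=g}}(1+|\hh|)\binom{v(\hh',g_2)}{2k+2}\beta_{g_1}(\hh)\beta_{g_2}(\hh')\\
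&+\sum_{k\geq0}\binom{v(\ff,g)+2k}{2k+2}\beta_{g-k}(\ff).
\end{split}
\end{equation}

\subsection{Infinite Boltzmann bipartite planar maps}

We first note that
\begin{equation}\label{eq_R}
R_j(\omega)=j\int_0^1y^{j-1}\,\mathrm du,\qquad\text{where } y=\omega-(\omega-1)u^2\geq1 .
\end{equation}
Indeed, both sides equal $1$ for $j=1$ and satisfy $R_{j+1}=\frac{j+1}{2j+1}(2\omega R_j+1)$. For the right-hand side, this follows by integrating $\partial_u(uy^j)=(2j+1)y^j-2j\omega y^{j-1}$. In particular $R_j(\omega)\geq R_j(1)=j$.

It follows that $\chi(c)=\sum_j j\binom{2j-1}{j}q_jZ^{j-1}$ is the derivative of the right-hand side of~\eqref{eq_Z} at its smallest fixed point. Hence $\chi(c)\leq1$, and $\q$ is called \emph{critical} if $\chi(c)=1$.

\begin{thm}[{\cite{Budd16}, \cite[Appendix C]{Bud18}, see also \cite[Chapter 8]{Cur23}}]\label{thm_ibpm}
The set $\cQ_h$ consists of the admissible $\q\in\cQ^*$ which are either critical (we then set $\omega=1$), or satisfy $U(c\omega)+2W(c\omega)/(c\omega)=1$ for some $\omega>1$. For such $\q$, the law of $\MM_\q$ is unique and
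\begin{equation}\label{eq_Cp}
C_p(\q)=\sum_{i=0}^{p-1}W_i^\bullet\,(c\omega)^{p-1-i}=\binom{2p-1}{p}Z^{p-1}R_p(\omega).
\end{equation}
\end{thm}

By~\eqref{eq_WH} and the bound $U\leq\chi$, an admissible $\q\in\cQ^*$ thus belongs to $\cQ_h$, with parameter $\omega\geq1$, if and only if
\begin{equation}\label{eq_chi}
\chi(c\omega)=1.
\end{equation}
The next lemma is also from~\cite[Appendix C]{Bud18}. We give a short proof in Appendix~\ref{app}. Here and below, $0\cdot\infty=0$.

\begin{lem}\label{lem_solve}
Let $\q\in\cQ^*$. If~\eqref{eq_peel} has a finite nonnegative solution with $X_0=0$ and $X_1=1$, then $\q\in\cQ_h$ and $X_p=C_p(\q)$ for all $p\geq1$.
\end{lem}

By~\eqref{eq_ibpm}, the root face of $\MM_\q$ has degree $2j$ with probability $q_jC_j(\q)$. We now recover the parametrization of~\cite[Theorem 3]{BL22}.

\begin{lem}\label{lem_param}
Assume $\sum_j j\alpha_j=1$ and $\alpha_1<1$. The $\q\in\cQ_h$ such that $q_jC_j(\q)=j\alpha_j$ for all $j$ are exactly the sequences $\q^{(\omega)}$ of~\eqref{eq_qomega}, for $\omega\geq1$. The parameters of $\q^{(\omega)}$ are $Z(\omega)$ and $\omega$.
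\end{lem}

\begin{proof}
For such a $\q$, formula~\eqref{eq_Cp} gives $\binom{2j-1}{j}q_jZ^{j-1}=j\alpha_j/R_j(\omega)$. Then~\eqref{eq_Z} gives $Z=Z(\omega)$, so $\q=\q^{(\omega)}$. Conversely, $Z(\omega)\in[1,\infty)$ solves~\eqref{eq_Z} for $\q^{(\omega)}\in\cQ^*$. The right-hand side of~\eqref{eq_Z} is strictly convex, with derivative $\sum_jj^2\alpha_j/R_j(\omega)\leq1$ at $Z(\omega)$, so this solution is the smallest. Finally $\chi(c\omega)=\sum_jj\alpha_j=1$.
\end{proof}

\section{Pocket densities are Boltzmann weights}\label{sec_pockets}

Let $(\ff^n,g_n)$ be as in Theorem~\ref{thm_main}. We write $M_n=M_{\ff^n,g_n}$, $\ff=\ff^n$, $g=g_n$ and $N=|\ff^n|$. The assumptions give
\begin{equation}\label{eq_assumptions}
\frac{v(\ff,g)}N\xrightarrow[n\to\infty]{}\kappa:=1-2\theta-\sum_j\alpha_j>0,\qquad \lim_{A\to\infty}\lim_{n\to\infty}\frac1N\sum_{j>A}jf_j=0 .
\end{equation}

Consider the pattern of half-perimeter $1$ formed by a rooted digon with a path of $j-1$ edges hanging inside it from the endpoint of the root. Its only face has degree $2j$. A side $e$ of a map is a \emph{$j$-pocket} if the map rerooted at $e$ contains this pattern. We define $\QQ^n\in\cQ$ by
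\[Q_j^n=\frac1{2N}\,\#\{j\text{-pockets of }M_n\}.\]
Note that $\QQ^n$ does not depend on the root of $M_n$.

The family $\big(\QQ^n,(\mathbbm 1_{m\subset M_n})_m\big)$ takes values in a compact metrizable space. In this section we work along a subsequence where it converges in law, to $(\QQ,(I_m)_m)$ say, and we set $\pi_m=\E[I_m\mid\QQ]$. For every continuous function $\varphi$ on $\cQ$,
\begin{equation}\label{eq_joint}
\E\big[\varphi(\QQ^n)\mathbbm 1_{m\subset M_n}\big]\longrightarrow\E[\varphi(\QQ)\pi_m].
\end{equation}

\begin{prop}\label{prop_mixture}
Almost surely $\QQ\in\cQ_h$, and $\pi_m=C_p(\QQ)\QQ^{\vv(m)}$ for every pattern $m$ of half-perimeter $p$.
\end{prop}

We will use twice the following consequence of the Stone--Weierstrass theorem: if $Y$ and $Y'$ are integrable functions of $\QQ$ and $\E[Y\QQ^\ww]=\E[Y'\QQ^\ww]$ for all $\ww$, then $Y=Y'$ a.s.

\subsection{Moments of the pocket densities}

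Set $\lambda_n(p,\vv)=\beta_g^{(p)}(\ff-\vv)/\beta_g(\ff)$, so that $\P(m\subset M_n)=\lambda_n(p,\vv(m))$ if $m$ has half-perimeter $p$.

\begin{lem}\label{lem_moments}
For every pattern $m$ of half-perimeter $p$ and every face degree sequence $\ww$,
\[\lambda_n(p,\vv(m)+\ww)\longrightarrow\E[\pi_m\QQ^\ww].\]
\end{lem}

\begin{proof}
Write $\ww=\mathbf 1_{j_1}+\dots+\mathbf 1_{j_k}$. The number $(2N)^k\beta_g(\ff)\,\E[(\QQ^n)^\ww\mathbbm 1_{m\subset M_n}]$ counts maps containing $m$, together with sides $e_1,\dots,e_k$ such that $e_i$ is a $j_i$-pocket. In each map, all but $O(N^{k-1})$ of these $k$-tuples consist of pockets in distinct internal faces of the complement of $m$.

Given such a tuple, collapse the pockets one by one: erase the hanging path and merge the two edges of the digon. The complement of $m$ becomes a map counted by $\beta_g^{(p)}(\ff-\vv(m)-\ww)$. To go back, we insert the pockets one by one, each in an arbitrary oriented edge outside the paths already inserted. There are $2N+O(1)$ choices at each step. Hence
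\[\E[(\QQ^n)^\ww\mathbbm 1_{m\subset M_n}]=(1+O(1/N))\,\lambda_n(p,\vv(m)+\ww)+O(1/N),\]
and we conclude by~\eqref{eq_joint}.
\end{proof}

\subsection{Pockets have positive density}

\begin{lem}\label{lem_positive}
Almost surely $\QQ\in\cQ^*$.
\end{lem}

This lemma takes the place of the Bounded ratio Lemma of~\cite{BL22}. We find many clusters of vertices of small degree, and merge some vertices of a cluster to make room for a pocket.

\begin{proof}
Let $\delta=\kappa/8$, and call a vertex \emph{light} if its degree is at most $1/\delta$. Below, $n$ is large and all constants are independent of $n$.

\emph{Step 1: finding clusters.} The map $M_n$ has at least $7\delta N$ vertices, so at least $5\delta N$ light ones. Each vertex is the origin of a side whose face has degree at least $4$, since otherwise the map would have only two vertices. Mark one such side for each light vertex. By~\eqref{eq_assumptions}, there is $k$ such that at most $\delta N$ sides lie in faces of degree larger than $2k$. After unmarking those, at least $4\delta N$ marks remain.

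Following the contour of a spanning tree of the dual map, list the $2N$ sides so that two consecutive sides lie in the same face, or in two faces adjacent in the tree. Cut the list into blocks of length $L=\lceil7k/\delta\rceil$, the last one being possibly shorter. The blocks with fewer than $3k$ marks carry at most $3k(2N/L+1)\leq\delta N$ marks in total. By~\eqref{eq_assumptions}, there is $B$ such that at most $\delta N/L$ sides lie in faces of degree larger than $B$. The blocks containing such a side carry at most $\delta N$ marks. So at least $2\delta N$ marks lie in the remaining blocks.

The faces met by a block form a subtree, and gluing them along this subtree gives a pattern with no inner vertex. Call a rooted map \emph{good} if it contains a pattern $m$ such that:
\begin{itemize}
\item[$\bullet$] $m$ has no inner vertex, and has at most $L$ faces, all of degree at most $B$;
\item[$\bullet$] some face of $m$ has degree $2j$ with $2\leq j\leq k$;
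\item[$\bullet$] $m$ touches at least $3k$ distinct light vertices of the map.
\end{itemize}
We have shown that a proportion at least $\delta$ of the rootings of $M_n$ are good.

\emph{Step 2: creating a pocket.} Take a good map $M$, with $m$ and $j$ as above. The complement of $m$ has half-perimeter $p=1+\sum_i(i-1)v_i(m)$, and has at least $3k$ light vertices on its boundary. Two of them have the same colour. Hence the boundary contour contains three consecutive vertices $w,u,w'$ with $w$ light and $w'\neq w$. \emph{Zip} the two edges $wu$ and $uw'$ together across the external face, which merges $w$ and $w'$.

Since $w\neq w'$, the result is a connected bipartite map with the same genus and internal faces, and with half-perimeter $p-1$. The boundary vertices other than $w,u,w'$ stay on the boundary and keep their degrees. To undo the operation, it is enough to know the boundary corner where the merging took place, the old position of the root, and the degree of $w$, which locates the zipped edge from that corner. This leaves a bounded number of possibilities.

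Each zip costs at most three light boundary vertices, so we can zip $j-1$ times. We then glue in a pattern $m'$ with the same faces as $m$, built by starting from a $j$-pocket and attaching the other faces in a tree-like way. Its half-perimeter is $p-j+1$, as required. We obtain a map $M'$ with genus $g$ and face degrees $\ff$, whose root is a $j$-pocket. There are finitely many possible $m$ and $m'$, so $M\mapsto M'$ is at most $C$-to-one for some constant $C$.

\emph{Step 3: counting.} Let $S_n=Q_2^n+\dots+Q_k^n$. The maps $M$ and $M'$ are gluings of the same polygons which differ on a bounded number of sides, so their values of $S_n$ differ by $O(1/N)$. Fix $\eps>0$. Using rerooting invariance on both sides of the surgery, we get for $n$ large
\[\delta\,\P(S_n\leq\eps)\leq\P(M_n\text{ is good},\ S_n\leq\eps)\leq C\,\E\big[S_n\mathbbm 1_{S_n\leq2\eps}\big]\leq2C\eps .\]
Thus $\P(Q_2+\dots+Q_k<\eps)\leq2C\eps/\delta$, and we let $\eps\to0$.
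\end{proof}

\subsection{Proof of Proposition~\ref{prop_mixture}}

\paragraph{The product form.}
Let $m$ and $m'$ be patterns with the same half-perimeter $p$. By Lemma~\ref{lem_moments}, both $\E[\pi_m\QQ^{\vv(m')}\QQ^\ww]$ and $\E[\pi_{m'}\QQ^{\vv(m)}\QQ^\ww]$ are the limit of $\lambda_n(p,\vv(m)+\vv(m')+\ww)$. Hence
\[\pi_m\QQ^{\vv(m')}=\pi_{m'}\QQ^{\vv(m)}\quad\text{a.s.}\]
We have $p\mathbf 1_j\in\VV_p$ for all $j\geq2$. So by Lemma~\ref{lem_positive}, there is a.s.\ an $m'$ with $\QQ^{\vv(m')}>0$, and we set $\Gamma_p=\pi_{m'}/\QQ^{\vv(m')}$. This is a finite nonnegative function of $\QQ$, and
\begin{equation}\label{eq_product}
\pi_m=\Gamma_p\QQ^{\vv(m)}\ \text{ for all $m$ of half-perimeter $p$},\qquad \lambda_n(p,\vv)\to\E[\Gamma_p\QQ^\vv]\ \text{ for all }\vv\in\VV_p.
\end{equation}
The trivial pattern gives $\Gamma_1=1$. Set $\Gamma_0=0$. By Lemma~\ref{lem_solve}, it remains to show that $\Gamma$ a.s.\ solves~\eqref{eq_peel} with weights $\QQ$.

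\paragraph{Two estimates.}
As in~\cite{BL22}, we extract two bounds from~\eqref{eq_louf}. For fixed $k\geq1$ and $A\geq 1$,
\begin{equation}\label{eq_estimates}
\frac{\beta_{g-k}(\ff)}{\beta_g(\ff)}=O(N^{-2k}),\qquad
\limsup_{n\to\infty}\sum_{\substack{\hh+\hh'=\ff,\ g_1+g_2=g\\|\hh|,|\hh'|>A}}\frac{\beta_{g_1}(\hh)\beta_{g_2}(\hh')}{\beta_g(\ff)}\leq\frac{8}{\kappa^2A}.
\end{equation}
For the first, keep one term of the second sum in~\eqref{eq_louf} and use $v:=v(\ff,g)\sim\kappa N$. For the second, note that $v(\hh,g_1)+v(\hh',g_2)=v+2$. By symmetry, the terms with $v(\hh',g_2)\geq v/2+1$ make up at least half of the sum. Each of them appears in~\eqref{eq_louf}, for $k=0$, with a coefficient at least $Av^2/8$.

\paragraph{Tutte's equation in the limit.}
Fix $p\geq1$, $j\geq2$, a sequence $\vv$ with $v_j\geq2p$, and $A\geq1$. We can write $\vv=\vv'+\vv''$, where $\vv'$ and $\vv''$ are nonzero and belong to $\VV_a$ for all $1\leq a\leq p$. Erase the root edge of a map counted by $\beta_g^{(p)}(\ff-\vv)$. For $n$ large, exactly one of the following cases occurs. We give the contribution of each to $\lambda_n(p,\vv)$.
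\begin{enumerate}
\item The external face merges with an internal face of degree $2i\leq2A$. This contributes $\sum_{i\leq A}\lambda_n(p+i-1,\vv+\mathbf 1_i)$.
\item The map splits in two, and one part is planar with internal face degrees $\ww$, where $|\ww|\leq A$. This contributes
\[2\sum_{a+b=p-1,\ b\geq1}\ \sum_{|\ww|\leq A}\beta_0^{(a)}(\ww)\,\lambda_n(b,\vv+\ww).\]
\item The external face merges with an internal face of degree larger than $2A$. Let $m$ be a pattern with half-perimeter $p$ and face degrees $\vv$. The contribution is at most the probability that $m\subset M_n$ and that the side facing the chosen edge of $m$ lies in a face of degree larger than $2A$. This side determines the position of the root. By rerooting invariance, the probability is at most $\frac1N\sum_{i>A}if_i$.
\item The map splits in two, and one part has genus $k\geq1$ and internal face degrees $\ww$, where $|\ww|\leq A$. There are boundedly many choices for this part, and at most $\beta_{g-k}(\ff)$ for the other by~\eqref{eq_fill}. The contribution is $o(1)$ by~\eqref{eq_estimates}.
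\item The map splits in two, and the internal face degrees $\hh,\hh'$ of the parts satisfy $|\hh|,|\hh'|>A$. There are at most $p$ choices for the pair of perimeters. Fill the two external faces with patterns of face degrees $\vv'$ and $\vv''$. By~\eqref{eq_fill} and~\eqref{eq_estimates}, the contribution is at most $8p/(\kappa^2A)+o(1)$.
\item The external face splits in two but the map stays connected, so its genus drops by one. Fill the two faces as in case 5. We get a map counted by $\beta_{g-1}(\ff)$ with a second root, and this is injective once the two perimeters are given. The contribution is at most $2pN\beta_{g-1}(\ff)/\beta_g(\ff)=o(1)$.
\end{enumerate}
The convergence in~\eqref{eq_product} applies to each of the finitely many terms in cases 1 and 2. Let $n\to\infty$ and then $A\to\infty$. Cases 3 to 6 disappear, and monotone convergence gives $\E[\Gamma_p\QQ^\vv]=\E[\Gamma'_p\QQ^\vv]$, where
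\[\Gamma_p'=\sum_{i\geq1}Q_i\Gamma_{p+i-1}+2\sum_{a+b=p-1}W_a(\QQ)\Gamma_b.\]
This holds for all $\vv=2p\mathbf 1_j+\ww$, so $Q_j^{2p}\Gamma_p$ and $Q_j^{2p}\Gamma'_p$ are integrable and a.s.\ equal. Since $j\geq2$ is arbitrary, Lemma~\ref{lem_positive} gives $\Gamma_p=\Gamma_p'$ a.s. This is~\eqref{eq_peel}, and Proposition~\ref{prop_mixture} is proved. \qed

\section{The mean inverse degree}\label{sec_degree}

This section concerns only the infinite maps. For $\q\in\cQ_h$, let $d(\q)=\E[1/\deg_{\MM_\q}(\rho)]$. We fix $\balpha$ with $\sum_j j\alpha_j=1$ and $\alpha_1<1$, and recall that $\omega=\cosh^2(s/2)$.

\begin{prop}\label{prop_degree}
For all $\omega\geq1$, we have $\displaystyle 2d(\q^{(\omega)})=\frac{s}{Z(\omega)\sinh s}$.
\end{prop}

\subsection{The law of the root degree}

Let $K(x)=U(x)+W(x)/x$, a Laurent series with nonnegative coefficients.

\begin{lem}\label{lem_law}
For $\q\in\cQ_h$ and $k\geq1$, we have $\displaystyle\P(\deg_{\MM_\q}(\rho)=k)=\sum_{b\geq1}C_b(\q)\,[x^b]K(x)^k$.
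\end{lem}

\begin{proof}
Suppose $\rho$ has degree $k$, and open the root edge into an external digon. There are no loops, so $\rho$ is now incident to $k+1$ edges. Erase them one by one, turning around $\rho$ from the external face, and follow the half-perimeter of the component of $\rho$. It starts at $1$, ends at $0$, and is positive before the end. We record each step by a letter, with an increment and a weight. By planarity, there are three kinds of letters:
\begin{itemize}
\item[$\bullet$] a face of degree $2j$ merges with the external face: increment $j-1$, weight $q_j$;
\item[$\bullet$] a given finite planar map of the $2a$-gon, with $a\geq 0$ and internal face degrees $\ww$, is detached: increment $-a-1$, weight $\q^\ww$;
\item[$\bullet$] an unspecified infinite map of the $2b$-gon, with $b\geq1$, is detached: increment $-b-1$, weight $C_b(\q)$.
\end{itemize}
By one-endedness, exactly one letter is of the third kind.

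Conversely, take a word of $k+1$ letters with exactly one of the third kind, along which the half-perimeter behaves as above. Undoing its steps draws a pattern $m$ in the external face of the infinite part, and the word is observed exactly when $m\subset\MM_\q$. By~\eqref{eq_ibpm}, its probability is the product of the weights of its letters.

Now consider all words of length $k+1$ with total increment $-1$ and exactly one letter of the third kind. By the cycle lemma~\cite{Ran60}, exactly one rotation of such a word has all its proper partial sums nonnegative. Also, exactly one rotation ends with the letter of the third kind. So we may sum over the words which end with that letter. If its increment is $-b-1$, the first $k$ letters have total increment $b$. The lemma follows, since $K$ is the generating function of the letters of the first two kinds.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_degree}}

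The quantities $Z(\omega)$, $q_j^{(\omega)}$ and $C_p(\q^{(\omega)})$ are continuous in $\omega\geq1$. By Lemma~\ref{lem_criterion}, so is $d(\q^{(\omega)})$, and we may assume $\omega>1$. We write $\q=\q^{(\omega)}$ and $x_0=c\omega$. By~\eqref{eq_WH} and~\eqref{eq_chi},
\begin{equation}\label{eq_x0}
1-K(x_0)=W(x_0)/x_0>0.
\end{equation}
Hence the Laurent series $\sum_{k\geq1}K(x)^k/k=\sum_{b\in\mathbb Z}D_bx^b$, whose coefficients are nonnegative, converges on $|x|=x_0$. By Lemma~\ref{lem_law},
\begin{equation}\label{eq_dDC}
d(\q)=\sum_{b\geq1}D_b\,C_b(\q).
\end{equation}

\paragraph{A factorization.}
Let $D(x)=\sum_{b\geq0}D_bx^b$ and $D^-(x)=\sum_{b<0}D_bx^b$. On $|x|=x_0$ we have $1-K=e^{-D-D^-}$, so
\[We^{-D^-}=W(1-K)e^{D}.\]
The left-hand side has no positive power of $x$, and its constant term is $1$. The right-hand side has no negative power, since~\eqref{eq_tutte} says that $W(1-K)$ has none. So both sides equal $1$, and
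\begin{equation}\label{eq_factor}
W=e^{D^-}\ \text{ on } |x|\geq x_0,\qquad W(1-K)=e^{-D}\ \text{ on } c<|x|\leq x_0 .
\end{equation}
By~\eqref{eq_WH}, we have $(x-c)(1-\chi)^2=x(1-U-2W/x)^2=x(1-U)^2-4W(1-K)$. Therefore
\begin{equation}\label{eq_disc}
x(1-U)^2-(x-c)(1-\chi)^2=4e^{-D}.
\end{equation}
Both sides are analytic on the whole disc $|x|<x_0$, so~\eqref{eq_disc} holds there.

\paragraph{A function with no zero.}
We use the Zhukovsky change of variables
\[x=Z\,\frac{(1+z)^2}z,\qquad x-c=Z\,\frac{(1-z)^2}z .\]
It sends the unit circle onto $[0,c]$, and the point $e^{-s}$ to $x_0$. On the open set of $z$ with $|x|<x_0$, which contains the unit circle, define
\[H(z)=\frac Z{2z}\Big((1+z)(1-U(x))-(1-z)(1-\chi(x))\Big).\]
By~\eqref{eq_disc}, we have $H(z)H(1/z)=Ze^{-D(x)}$, so $H$ has no zero on this set.

If $|z|<1$ and $c<|x|<x_0$, then $\sqrt{1-c/x}=\frac{1-z}{1+z}$, and~\eqref{eq_WH} gives
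\[H(z)=\frac{W(x)}{1+z}.\]
This formula extends $H$ analytically to the rest of the unit disc, where $x_0\leq|x|\leq\infty$. By~\eqref{eq_factor}, $H$ has no zero there either. Thus $\log|H|^2$ is harmonic on a neighbourhood of the closed unit disc.

\paragraph{The Poisson formula.}
On the unit circle $H(1/z)=\overline{H(z)}$, so $\log|H|^2=\log Z-D(x)$. By~\eqref{eq_x0} and~\eqref{eq_factor}, we have $W(x_0)^2=x_0e^{-D(x_0)}$, so
\[\log H(e^{-s})^2=\log Z+s-D(x_0).\]
The Poisson kernel from $e^{-s}$ to $z=e^{it}$ is $\frac{\sinh s}{\cosh s-\cos t}=\frac{2Z\sinh s}{x_0-x}$, where $x=Z(2+2\cos t)$. The Poisson formula therefore reads
\[s=2Z\sinh s\int_0^{2\pi}\frac{D(x_0)-D(x)}{x_0-x}\,\frac{\mathrm dt}{2\pi}.\]
Since $\int_0^{2\pi}x^\ell\frac{\mathrm dt}{2\pi}=\binom{2\ell}\ell Z^\ell=W_\ell^\bullet$, formula~\eqref{eq_Cp} gives $\int_0^{2\pi}\frac{x_0^b-x^b}{x_0-x}\frac{\mathrm dt}{2\pi}=C_b(\q)$. So the integral in the last display equals $d(\q)$ by~\eqref{eq_dDC}. \qed

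\subsection{Monotonicity}

\begin{lem}\label{lem_monotone}
The function $\omega\mapsto\frac s{Z(\omega)\sinh s}$ is a decreasing bijection from $[1,\infty)$ onto $\big(0,1-\sum_j\alpha_j\big]$.
\end{lem}

\begin{proof}
The function is continuous, equals $1-\sum_j\alpha_j$ at $\omega=1$, and tends to $0$ because $Z(\omega)\geq1$. By~\eqref{eq_qomega}, it is the product of the two positive functions
\[\omega^{2/3}\frac s{\sinh s}\qquad\text{and}\qquad\sum_{j\geq2}j\alpha_j\,\omega^{-2/3}\Big(1-\frac1{R_j(\omega)}\Big).\]
The logarithmic derivative of the first one with respect to $s$ is $\frac1s-\frac{2+\cosh s}{3\sinh s}$. It is negative for $s>0$, since $s(2+\cosh s)-3\sinh s=\sum_{k\geq2}\frac{2k-2}{(2k+1)!}s^{2k+1}$.

For the second one, fix $j\geq2$ and write $R=R_j(\omega)\geq j$. In~\eqref{eq_R} we have $\omega\,\partial_\omega y=y-u^2$ and $y\geq1$. Hence
\begin{align*}
\omega R'=(j-1)R-j(j-1)\int_0^1u^2y^{j-2}\,\mathrm du&\leq(j-1)\Big(R-\frac j3\Big)\\
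&=\frac23R(R-1)-\frac13(R-j)(2R-j+1)\leq\frac23R(R-1).
\end{align*}
(The weaker bound $R'\leq\frac23R(R-1)$ appears, for another purpose, in the appendix of~\cite{BL22}.) This says exactly that $\omega^{-2/3}(1-1/R)$ is nonincreasing.
\end{proof}

\section{The parameters are deterministic}\label{sec_end}

\begin{proof}[Proof of Theorems~\ref{thm_main} and~\ref{thm_explicit}]
The assumption on $\theta$ gives $\alpha_1<1$ and $0<\kappa\leq1-\sum_j\alpha_j$. By Lemma~\ref{lem_monotone}, equation~\eqref{eq_theta} has a unique solution $\omega$. Let $\q=\q^{(\omega)}$.

Take a subsequence as in Section~\ref{sec_pockets}, and a continuous function $\varphi>0$ on $\cQ$. By~\eqref{eq_joint}, Proposition~\ref{prop_mixture} and Lemma~\ref{lem_criterion}, the map $M_n$ biased by $\varphi(\QQ^n)$ converges locally to $\MM_\QQ$ biased by $\varphi(\QQ)$. Since $\QQ^n$ does not depend on the root, the biased finite map is still invariant under uniform rerooting. So its root face has degree $2j$ with probability $jf_j/N$, and the mean inverse degree of its root vertex is $v(\ff,g)/(2N)$. In the limit,
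\[\E[\varphi(\QQ)\,Q_jC_j(\QQ)]=j\alpha_j\,\E[\varphi(\QQ)],\qquad\E[\varphi(\QQ)\,2d(\QQ)]=\kappa\,\E[\varphi(\QQ)].\]
As $\varphi$ is arbitrary, almost surely $Q_jC_j(\QQ)=j\alpha_j$ for all $j$, and $2d(\QQ)=\kappa$. By Lemma~\ref{lem_param}, we have $\QQ=\q^{(\Omega)}$ for some $\Omega\geq1$. By Proposition~\ref{prop_degree}, $\Omega$ solves~\eqref{eq_theta}. Hence $\QQ=\q$ a.s., and the case $\varphi=1$ shows that $M_n$ converges to $\MM_\q$ along the subsequence. Every subsequence has a further subsequence of this kind, so the whole sequence converges.

Finally, $\q$ determines $\alpha_j=q_jC_j(\q)/j$ and $2\theta=1-\sum_j\alpha_j-2d(\q)$, which proves injectivity.
\end{proof}

The proof also shows that $\QQ^n\to\q$ in probability. Since $\E[Q_j^n]=\lambda_n(1,\mathbf 1_j)$, we obtain the convergence of the ratio $\beta_{g_n}(\ff^n-\mathbf 1_j)/\beta_{g_n}(\ff^n)$ to the explicit limit $q_j$.

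\appendix

\section{Appendix: solving the peeling equations}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem_solve}]
Since $X_1=1$, equation~\eqref{eq_peel} gives $2W_p\leq X_{p+2}<\infty$, so $\q$ is admissible.

Every nonnegative solution $Y$ of~\eqref{eq_peel} satisfies $Y_p\geq Y_0W_p^\bullet$. Indeed, by induction on $k$, the number $Y_p$ is at least $Y_0$ times the contribution to $W_p^\bullet$ of the maps with at most $k$ edges. Now $X_0=0$ implies that $(X_{p+1})_{p\geq0}$ solves~\eqref{eq_peel}. Therefore
\[(TX)_p=X_{p+1}-X_1W_p^\bullet\]
is again a nonnegative solution vanishing at $0$, and we can iterate $T$. Let $\psi_k=(T^kX)_1$. By induction on $p$,
\begin{equation}\label{eq_psi}
(T^kX)_p=\sum_{i=0}^{p-1}W_i^\bullet\,\psi_{k+p-1-i}.
\end{equation}
Write $\chi(x)=\sum_{\ell\geq0}\chi_\ell x^\ell$, and note that $\chi_1>0$ because $\q\in\cQ^*$. Equation~\eqref{eq_peel} for $T^kX$ at $p=1$ becomes
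\[\psi_k=\sum_{\ell\geq0}\chi_\ell\,\psi_{k+\ell}\qquad(k\geq0).\]
The set of nonnegative solutions of this system is stable under $(\psi_k)\mapsto(\psi_k-\chi_1\psi_{k+1})$. So the sequence $(\chi_1^k\psi_k)$ is completely monotone, with $\psi_0=1$. By Hausdorff's moment theorem, $\psi_k=\E[\xi^k]$ for a bounded random variable $\xi\geq0$.

The system now says that $\E[\xi^k(1-\chi(\xi))]=0$ for all $k$, so $\chi(\xi)=1$ a.s. Since $\chi$ is increasing and $\chi(c)\leq1$, the variable $\xi$ is a constant $c\omega$ with $\omega\geq1$. Then $\q\in\cQ_h$ by~\eqref{eq_chi}, and~\eqref{eq_psi} for $k=0$ is~\eqref{eq_Cp}.
\end{proof}

\end{document}
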